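\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Structure Growth and Neutrino Mass\\ for Arbitrary Relic Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bound on neutrino mass from the growth of cosmic structure is extended, in
linear theory, to every isotropic spectrum allowed by the Pauli principle, with
any number density and lepton asymmetry. At fixed cosmological parameters and
initial data, a limit $M_0$ on the mass sum of thermal neutrinos implies that
the abundance-weighted mass sum is below $1.2\,M_0$, up to an explicit
correction which falls as $k^{-2}$. We also find the exact growing mode of the
Gilbert equation for cold matter and self-gravitating neutrinos with any such
spectrum. It shows that the degenerate Fermi sea suppresses structure least at
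every wave number. This gives the optimal spectrum-independent bound for a
given background.
\end{abstract}

\section{Introduction \label{s-intro}}

Massive neutrinos contribute to the expansion rate of the universe but escape
from small potential wells. They therefore slow down the formation of large
scale structure (LSS). This effect makes the Gerstein-Zeldovich
bound~\cite{gz} much stronger. The review by Dolgov~\cite{dolgov} quotes
$\sum m_\nu<0.7$ eV from LSS and discusses which assumptions could be changed to
evade the cosmological limits. A recent analysis~\cite{qu} gives 0.056 eV in the
$\Lambda$CDM model, 0.152 eV with evolving dark energy, and 0.41 eV when the
information on late expansion is removed.

All these numbers assume a Fermi-Dirac spectrum, which has never been measured.
Particular distortions were studied numerically in
refs.~\cite{cuoco,oldengott}. The broadest analysis known to us~\cite{alvey}
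scans a family of Gaussian spectra with dark radiation. It finds that the
microwave background and distance data restrict essentially the product of mass
and number density, $\sum m_in_i<14$ eV/cm$^3$. A scan cannot tell what happens
outside the chosen family. This matters for LSS, because a fraction of slow
neutrinos clusters like cold dark matter. Here we obtain bounds which hold for
all isotropic spectra at once. They are analytic results, and no new fit to
data is made.

The paper contains the following:\\
1. Equations of free streaming and the Pauli restriction (sec.~\ref{s-eq}).\\
2. Two-sided bound on growth for any expansion history (sec.~\ref{s-growth}).\\
3. The bound on neutrino mass, eq.~(\ref{main}) (sec.~\ref{s-mass}).\\
4. Exact solution, including the gravity of neutrinos (sec.~\ref{s-exact}).\\
5. The extremal spectrum and the optimal bound (sec.~\ref{s-opt}).

\section{Free streaming with an arbitrary spectrum \label{s-eq}}

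We take stable collisionless neutrinos in $N$ states, counting helicities and
antiparticles. Usually $N=6$. The masses satisfy $0<m_i\le m$, and any massless
states are counted as dark radiation. The occupation numbers
$0\le f_i(p)\le1$ are arbitrary functions of the comoving momentum. The scale
factor is $a=1$ today.

Motion in a gravitational field depends only on $v=p/m_i$, so all the states
can be combined into one distribution of mass:
\begin{equation}
F(v)=\sum_{i=1}^N\frac{m_i^4f_i(m_iv)}{(2\pi)^3}\le
F_{\rm max}=\frac{Nm^4}{(2\pi)^3},\qquad
\rho_\nu=\int F\,d^3v\equiv n_0M .
\label{F}
\end{equation}
Here $n_0=112/{\rm cm}^3$ is the standard density of one flavor. Thus
$M=\sum_i m_in_i/n_0$, and it equals $\sum m_\nu$ for the standard abundance.
Angular brackets denote the average with the weight $F/\rho_\nu$.

The Fermi sea with the same mass density is $F_F=F_{\rm max}$ for $v<v_F$ and
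$F_F=0$ otherwise, where
\begin{equation}
v_F=\left(\frac{6\pi^2\rho_\nu}{Nm^4}\right)^{1/3}.
\label{vF}
\end{equation}
For a decreasing function $h(v)$ the product $(F-F_F)\,[h(v)-h(v_F)]$ is nowhere
positive. Its integral gives
\begin{equation}
\av{h}\le\av{h}_F,\qquad\mbox{in particular}\qquad\av{v^{-2}}\le 3/v_F^2 .
\label{pauli}
\end{equation}

Let $\rho_{cb}$ be the present density of cold dark matter and baryons, and
$\delta$ their density contrast at wave number $k$. We put
$r=\rho_\nu/\rho_{cb}$ and $\rho_m=\rho_{cb}+\rho_\nu$. A prime denotes the
derivative with respect to the time $s$, where $ds=dt/a^2$, so that
$a'/a=a^2H$. Well inside the horizon
\begin{equation}
\delta''=S,\qquad S=A\,(\delta+r\delta_\nu),\qquad A=4\pi G\rho_{cb}\,a .
\label{cold}
\end{equation}
The linearized Vlasov equation is
$\delta F'+i{\bf k}\cdot{\bf v}\,\delta F=-i(S/k^2)\,{\bf k}\cdot\partial F/\partial{\bf v}$.
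We solve it along straight trajectories from an initial time $s_1$, integrate
by parts in ${\bf v}$, and average over directions. The result is the Gilbert
equation~\cite{gilbert}:
\begin{equation}
\delta_\nu(s)=\int_{s_1}^s d\sigma\,\av{\frac{\sin kv\tau}{kv}}S(\sigma),
\qquad \tau=s-\sigma .
\label{gilbert}
\end{equation}
We have omitted the free propagation of the initial neutrino perturbation. Its
effect is bounded in sec.~\ref{ss-assump}.

Equations (\ref{cold}) and (\ref{gilbert}) are the standard description of
subhorizon neutrino clustering~\cite{ahb,uw}. Everything below is derived from
them. Radiation and dark energy are smooth and enter only through $H(a)$.

\section{Growth for an arbitrary expansion history \label{s-growth}}

Let $H(a)$ be any positive continuous function and let $r\le1$. Take initial
data $\delta_1>0$ and $\delta_1'\ge0$ at $a=a_1$, for instance just after the
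baryons decouple from photons. Let $D$ be the solution with the same data for
perfectly smooth neutrinos, $D''=AD$. Define
\begin{equation}
x(a)=\frac{6(1+r)A}{v_F^2k^2}\equiv a\,\frac{k_F^2}{k^2},\qquad
\theta(a)=\min\{1,x(a)\}.
\label{x}
\end{equation}
We will show that for every spectrum, every $k$, and all later times
\begin{equation}
0\le\frac{\delta_\nu}{\delta}\le\theta,\qquad
1\le\frac{\delta}{D}\le\exp\left(r\int_{a_1}^a\theta\,d\ln D\right).
\label{band0}
\end{equation}

The integral is simple under two further conditions:
\begin{equation}
\Omega(a)\equiv\frac{8\pi G\rho_{cb}}{3a^3H^2}<1,\qquad
\left.\frac{d\ln\delta}{d\ln a}\right|_{a_1}\le\sqrt{\Omega(a_1)} .
\label{cond}
\end{equation}
The first says that all other components together have positive density. The
second is satisfied by the usual growing mode~\cite{meszaros},
$\delta\propto a+2a_{eq}/3$, and by any slower start. Under these conditions
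\begin{equation}
D\le\delta\le D\,e^{r\ell(x)},\qquad
\ell(x)=\begin{cases}x,&x\le1,\\ 1+\ln x,&x\ge1.\end{cases}
\label{band}
\end{equation}
For $\Omega_{cb}h^2=0.142$ we have $r=M/(13.3\ {\rm eV})$ and
\begin{equation}
k_F=\frac{0.128}{\rm Mpc}\,\sqrt{1+r}\;\frac{m}{0.1\,{\rm eV}}
\left(\frac{3m}{M}\,\frac N6\right)^{1/3}.
\label{kF}
\end{equation}

The derivation has four steps.

1. {\it The source $S$ increases.} Regard $dS$ as a measure which includes the
initial jump $S(s_1)=A(s_1)\delta_1>0$. Integration by parts gives
\begin{align}
\delta&=\delta_1+\delta_1'(s-s_1)+\int\frac{\tau^2}{2}\,dS,&
\delta'&=\delta_1'+\int\tau\,dS,\nonumber\\
\delta_\nu&=\int\av{\frac{1-\cos kv\tau}{k^2v^2}}dS,&
\delta_\nu'&=\int\av{\frac{\sin kv\tau}{kv}}dS .
\label{parts}
\end{align}
Initially $S'>0$. Suppose that $S'$ first vanishes at $s_*$. Up to that moment
$dS\ge0$, so eq.~(\ref{parts}) gives $\delta>0$, $\delta_\nu\ge0$, and
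$|\delta_\nu'|\le\delta'$. Since $A'>0$ and $r\le1$, at $s_*$ we have
\[
S'=A'(\delta+r\delta_\nu)+A(\delta'+r\delta_\nu')>0 .
\]
This is a contradiction. Hence $dS\ge0$ at all times.

2. {\it The neutrino response is bounded.} The kernel of $\delta_\nu$ in
eq.~(\ref{parts}) is non-negative. It is at most $\tau^2/2$, so
$0\le\delta_\nu\le\delta$ and $S\le(1+r)A\delta$. It is also at most
$2\av{v^{-2}}/k^2$, so
\[
\delta_\nu\le 2\av{v^{-2}}S/k^2\le x\,\delta ,
\]
where eq.~(\ref{pauli}) was used. This is the first part of eq.~(\ref{band0}).

3. {\it The back reaction is bounded.} The ratio $U=\delta/D$ satisfies
\[
(D^2U')'=rAD^2U\,\delta_\nu/\delta\ge0,\qquad U(s_1)=1,\quad U'(s_1)=0 .
\]
So $U$ does not decrease. Neither does $\theta$. Using $(DD')'\ge AD^2$ and
$D'(s_1)\ge0$, we find
\[
D^2U'\le r\theta U\int_{s_1}^sAD^2\,d\sigma\le r\theta U\,DD' .
\]
Integration gives the second part of eq.~(\ref{band0}).

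4. {\it $D$ grows no faster than $a$.} The rate $\gamma=D'/D\ge0$ obeys
$\gamma'=A-\gamma^2$, and $2A/3=\Omega\,(a^2H)^2$. Conditions (\ref{cond}) say
that $\gamma^2\le2A/3$ initially. At any point of equality
\[
(\gamma^2-2A/3)'=(2A/3)\,a^2H\,(\sqrt\Omega-1)<0 .
\]
Therefore at all times
\begin{equation}
\gamma^2\le 2A/3,\qquad d\ln D/d\ln a\le\sqrt\Omega<1 .
\label{rate}
\end{equation}
Since $\int_0^a\theta\,d\ln a=\ell(x)$, we obtain eq.~(\ref{band}).

{\it Comment:} the asymptotic law $\delta_\nu/\delta\propto\av{v^{-2}}/k^2$ is
well known~\cite{rw,ahb}. Equation~(\ref{band0}) is an inequality at finite $k$,
and it requires no smoothness of the spectrum.

\section{Bound on neutrino mass \label{s-mass}}

The spectrum also affects $D$, through the neutrino energy in $H$. We now
include this effect with exact relativistic kinematics, by comparing two
universes.

The reference universe contains three thermal neutrinos of mass $M_0/3$ and
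satisfies conditions (\ref{cond}). Its quantities carry the subscript $th$. The
other universe contains neutrinos with any spectrum and, possibly, dark
radiation. Both have the same photons, cold matter, dark energy, and initial
data $\delta_1,\delta_1'$, and $r\le1$ in both. They also have the same
effective number of species $N_{\rm eff}$. That is, $\sum_i n_i\bar p_i$ plus
the present density of dark radiation equals $3n_0\bar p$. Here $\bar p_i$ is
the mean momentum of state $i$, and $\bar p=3.151\,T_\nu=5.28\cdot10^{-4}$ eV is
the thermal value.

Growth restricts the mass when observations show that
$\delta\ge\delta_{th}$ at some $k$ and $a_2$. We will prove that in this case
\begin{equation}
\boxed{\;M\le\frac{C\,M_0}{1-2(1+r)\,\ell(x)/I}\;},\qquad
C=\left(\frac{7\pi^6}{3240\,\zeta(3)^2}\right)^{1/2}=1.199,
\label{main}
\end{equation}
whenever the denominator is positive. Here $x=x(a_2)$ and
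\begin{equation}
I=\int_{a_1}^{a_2}\Omega_{th}\;\chi\!\left(\frac{aM}{3\bar p}\right)d\ln D_{th},
\qquad \chi(y)=\frac{\sqrt{1+y^2}-1}{y}.
\label{I}
\end{equation}
The function $\chi$ increases from 0 to 1 and is concave, because
$1/\chi'=\sqrt{1+y^2}\,(1+\sqrt{1+y^2})$ increases. For $M\le M_1\equiv CM_0$
there is nothing to prove, so let $M>M_1$.

1. {\it Least energy of an arbitrary spectrum.} The energy of a particle is the
length of the vector $(m_i,\,p/a)$. By the triangle inequality, the energy
density $E$ of neutrinos and dark radiation obeys
\begin{equation}
\frac{a^3E}{n_0}\ge\sqrt{M^2+(3\bar p/a)^2}
=\frac{3\bar p}{a}+M\chi\!\left(\frac{aM}{3\bar p}\right).
\label{E-low}
\end{equation}

2. {\it Greatest energy of the thermal spectrum.} The Fermi-Dirac averages are
\[
\bar p=\frac{7\pi^4\,T_\nu}{180\,\zeta(3)},\qquad
\overline{1/p}=\frac{\pi^2}{18\,\zeta(3)\,T_\nu}=\frac{C^2}{\bar p}.
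\]
We apply Jensen's inequality to $\chi$ and then use $\chi(Cy)\le C\chi(y)$:
\begin{align}
\frac{a^3E_{th}}{n_0}-\frac{3\bar p}{a}
=M_0\,\overline{\chi\!\left(\frac{aM_0}{3p}\right)}
&\le M_0\,\chi\!\left(\frac{C^2aM_0}{3\bar p}\right)\nonumber\\
&\le M_1\,\chi\!\left(\frac{aM_1}{3\bar p}\right)
\le M_1\,\chi\!\left(\frac{aM}{3\bar p}\right).
\label{E-up}
\end{align}
Subtracting eq.~(\ref{E-up}) from eq.~(\ref{E-low}), we get
\begin{equation}
H^2\ge(1+\eta)H_{th}^2,\qquad
\eta=r\left(1-\frac{M_1}{M}\right)\Omega_{th}\,\chi\!\left(\frac{aM}{3\bar p}\right)\le r .
\label{H}
\end{equation}
In particular $\Omega<1$. The second condition in (\ref{cond}) reads
$(\delta_1'/\delta_1)^2\le2A/3$, so it holds in both universes.

3. {\it Faster expansion gives less growth.} The function $A(a)$ is common to
the two universes. At equal $a$ the difference $e=\gamma_{th}-\gamma$ obeys
\[
a^2\frac{de}{d\ln a}=(A-\gamma_{th}^2)\left(\frac1{H_{th}}-\frac1H\right)
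-\frac{\gamma_{th}+\gamma}{H}\,e .
\]
The first term is non-negative by eqs.~(\ref{rate}) and (\ref{H}), and
$e(a_1)=0$. Hence $e\ge0$. Since $d\ln D/d\ln a=\gamma/(a^2H)$, it follows that
$d\ln D\le(H_{th}/H)\,d\ln D_{th}$. Finally,
$1-(1+\eta)^{-1/2}\ge\eta/[2(1+\eta)]\ge\eta/[2(1+r)]$, and so
\[
\ln\frac{D_{th}}{D}\ge\frac{r}{2(1+r)}\left(1-\frac{M_1}{M}\right)I .
\]

4. {\it Clustering cannot compensate for it.} Equation~(\ref{band}) gives
$\delta_{th}\ge D_{th}$ and $\delta\le De^{r\ell}$. Therefore
\begin{equation}
\ln\frac{\delta_{th}}{\delta}\ge
r\left[\frac{I}{2(1+r)}\left(1-\frac{M_1}{M}\right)-\ell(x)\right].
\label{deficit}
\end{equation}
If $\delta\ge\delta_{th}$, the bracket is not positive, which is
eq.~(\ref{main}). The same proof applies if the second universe has a larger
$N_{\rm eff}$ or more dark energy, since eq.~(\ref{H}) is then still true.

As an illustration, suppose that the linear amplitude at the Lyman-$\alpha$
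scale $k=0.7/{\rm Mpc}$ and redshift 3 is at least that for $M_0=0.1$ eV. Take
$N=6$, $\Omega_m=0.31$, and $a_{eq}=1/3400$. The product of $\Omega_{th}$ and
$d\ln D_{th}/d\ln a$ exceeds 0.9 for $0.005\le a\le0.25$. The two factors are
about 0.94 and 0.96 at the left end, and 0.96 and 0.98 at the right end. We
keep only this interval in $I$ and use
$\int\chi\,dy/y={\rm arsinh}\,y-\chi(y)$. This gives:
\begin{center}
\begin{tabular}{ccccc}
\hline
$m$ (eV)&trial $M$ (eV)&$x$&$I$ at least&r.h.s.\ of (\ref{main}) (eV)\\
\hline
0.10&0.122&0.0154&2.26&0.1216\\
0.45&0.22&0.58&2.64&0.217\\
\hline
\end{tabular}
\end{center}
Both trial values violate eq.~(\ref{main}). So do all larger $M$ with $r\le1$,
for which $(1+r)\ell/I$ is smaller. Thus in this example $M<0.122$ eV for every
spectrum with masses up to 0.1 eV. For masses up to the KATRIN limit of
0.45 eV~\cite{katrin} the result is $M<0.22$ eV.

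\subsection{What can still weaken the bound? \label{ss-assump}}

The derivation uses neither thermal equilibrium nor vanishing lepton asymmetry.
Right-handed states only change $N$. The following assumptions remain.

1. {\it Linear subhorizon theory.} While a neutrino is relativistic, its
response is of order $(aH/k)^2$, both in eq.~(\ref{gilbert}) and in the full
theory. Corrections of this order are neglected, as are the pressure of baryons
and nonlinear effects.

2. {\it Small initial neutrino perturbation.} Its free propagation adds a term
$\delta_f(s)$ to eq.~(\ref{gilbert}). Suppose that
$|\delta_f|\le\epsilon\delta_1$. Let $\Delta S$ be the resulting change of $S$,
and put $Z=\int\tau|\Delta S|\,d\sigma$. The changes of $\delta$ and of the
integral in eq.~(\ref{gilbert}) are both at most $Z$. Hence
$Z''\le(1+r)A\,(Z+r\epsilon\delta_1)$, with zero initial data. Iteration gives
$Z\le r\epsilon D_m$, where $D_m''=(1+r)AD_m$ with the initial data of $D$.
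Step 3 of sec.~\ref{s-growth} with $\theta=1$ gives $D_m\le D(D/\delta_1)^r$.
So the relative change of $\delta$ is at most $r\epsilon\,(D/\delta_1)^r$, in
either universe.

3. {\it Equal initial data and parameters.} A different primordial amplitude
changes $\delta_1$. So do neutrinos which become nonrelativistic before $a_1$.
The published limits of ref.~\cite{qu} vary the other parameters and combine
several observables. They cannot simply be inserted as $M_0$ in
eq.~(\ref{main}).

4. {\it Stable collisionless neutrinos of constant mass.} Late decays or
annihilation are not covered. An earlier reduction of the number density is
covered, but then $\sum m_\nu$ can exceed $M$, as in ref.~\cite{alvey}.

5. {\it Bounded occupation numbers.} If the statistics is violated but
$f_i\le f_{\rm max}$, one replaces $N$ by $Nf_{\rm max}$. A Bose condensate of
neutrinos, discussed in ref.~\cite{dolgov}, escapes the bound.

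\section{Exact solution of the Gilbert equation \label{s-exact}}

Bound (\ref{band}) is loose for $k$ below $k_F$. For the growing mode, with
$s_1\to-\infty$, all scales can be treated exactly in the two backgrounds
below. The background is now held fixed, and the kinetic energy of the massive
neutrinos is not followed separately in it.

We use the total contrast $\delta_m=(\delta+r\delta_\nu)/(1+r)$ and
$A_m=(1+r)A$, so that $S=A_m\delta_m$. Substitute $\delta=e^{\lambda s}$, and so
$S=\lambda^2e^{\lambda s}$, into eq.~(\ref{gilbert}). The integral is elementary
and gives $\delta_m=Q(\lambda)\,e^{\lambda s}$, where
\begin{equation}
Q(\lambda)=1-\frac1{\rho_m}\int d^3v\,F(v)\,\frac{k^2v^2}{\lambda^2+k^2v^2},
\qquad \frac1{1+r}=Q(0)\le Q(\lambda)\le1 .
\label{Q}
\end{equation}
The kernel of eq.~(\ref{gilbert}) oscillates, but $Q$ is positive. This is
useful because the scale factor turns out to be a superposition of such
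exponentials with non-negative weights.

\subsection{Radiation, matter, and vacuum energy \label{ss-lcdm}}

In the flat $\Lambda$CDM model with $\Omega_r>0$, the Friedmann equation gives
\begin{equation}
a'^2=H_0^2\left(\Omega_ra^2+\Omega_ma^3+\Omega_\Lambda a^6\right),\quad
a''=H_0^2\left(\Omega_ra+\tfrac32\Omega_ma^2+3\Omega_\Lambda a^5\right).
\label{fried}
\end{equation}
Put $\lambda_n=nH_0\sqrt{\Omega_r}$ and $\xi=e^{\lambda_1s}$. By the first
equation, $\ln(\xi/a)$ is analytic in $a$ near $a=0$. So
$a=\sum_{n\ge1}c_n\xi^n$, and we choose the origin of $s$ so that $c_1=1$. By
the second equation, $(n^2-1)\,\Omega_rc_n$ is the coefficient of $\xi^n$ in
$\frac32\Omega_ma^2+3\Omega_\Lambda a^5$. By induction all $c_n\ge0$.

A power series with non-negative coefficients is singular at the positive point
of its circle of convergence (Pringsheim's theorem). The solution $a(\xi)$ is
analytic on the positive axis as long as it is finite. The series therefore
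converges throughout the cosmological history.

The growing mode, normalized to unity at $a=0$, is then
\begin{equation}
\delta=\sum_{n\ge0}d_n\xi^n,\qquad
\delta_m=\sum_{n\ge0}Q(\lambda_n)\,d_n\xi^n,
\label{series}
\end{equation}
\begin{equation}
d_0=1,\qquad
d_n=\frac{3\Omega_m}{2\Omega_r\,n^2}\sum_{j=0}^{n-1}c_{n-j}\,Q(\lambda_j)\,d_j .
\label{recur}
\end{equation}
The recursion is the coefficient of $\xi^n$ in $\delta''=A_m\delta_m$.

All $d_n$ are positive and are bounded by their values for $Q\equiv1$. In that
case the equation is an ordinary one, with a regular singular point at $\xi=0$,
and its series converges wherever that of $a$ does. Hence eq.~(\ref{series})
converges for all finite $a$. The termwise use of eq.~(\ref{gilbert}) is
justified by absolute convergence, since the kernel is at most $\tau$ in
modulus.

As a check, take $\Omega_\Lambda=0$ and $Q\equiv1$. After a rescaling of $\xi$
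we have $a/a_{eq}=4\xi/(1-\xi)^2$, and the recursion becomes
$n^2d_n=6\sum_{j<n}(n-j)d_j$. It gives $d_n=6n$ for $n\ge1$, which is the known
solution $1+3a/(2a_{eq})$.

\subsection{Matter dominated stage \label{ss-eds}}

Here $A_m=6/u^2$, where $u=-s>0$ and $a\propto u^{-2}$. The sum is replaced by
an integral,
\begin{equation}
\delta=\int_0^\infty e^{-\lambda u}\,Y(\lambda)\,\frac{d\lambda}{\lambda^2},
\qquad S=\int_0^\infty e^{-\lambda u}\,Y(\lambda)\,d\lambda .
\label{laplace}
\end{equation}
If $Y$ and $dY/d\lambda$ vanish at zero, two integrations by parts turn
$u^2S=6\delta_m$ into
\begin{equation}
\frac{d^2Y}{d\lambda^2}=\frac{6\,Q(\lambda)}{\lambda^2}\,Y .
\label{schr}
\end{equation}
Thus for any spectrum the integral equation reduces to a Schr\"odinger equation
with a positive potential. The required solution is $Y=\lambda^{2q+1}g(\lambda)$,
with $g(0)=1$ and $q>0$ given by $q(2q+1)=3/(1+r)$. It gives
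$\delta\propto a^q$ at early times, which is the growth law of
ref.~\cite{bes}.

To see that this solution exists, write
\[
\frac{d}{d\lambda}\left(\lambda^{4q+2}\frac{dg}{d\lambda}\right)
=6\lambda^{4q}\,[Q(\lambda)-Q(0)]\,g .
\]
We have $0\le[Q-Q(0)]/\lambda^2\le\av{v^{-2}}/k^2$, so iteration from $g=1$
converges to a positive function.

For two functions $Q\le\tilde Q$, the Wronskian
$W=Y\,d\tilde Y/d\lambda-\tilde Y\,dY/d\lambda$ vanishes at zero, and
$dW/d\lambda=6(\tilde Q-Q)Y\tilde Y/\lambda^2\ge0$. Hence
\begin{equation}
\tilde Y/Y\ \mbox{ is a non-decreasing function of }\lambda .
\label{ratio}
\end{equation}
The choice $\tilde Q=1$, $\tilde Y=\lambda^3$ shows that $Y$ grows at most as
$\lambda^3$. So the integrals (\ref{laplace}) converge.

If all the particles have one speed $v$, eq.~(\ref{schr}) is hypergeometric:
\begin{equation}
Y=\lambda^{2q+1}\;{}_2F_1\!\left(q-1,\;q+\tfrac32;\;2q+\tfrac32;\;
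-\frac{\lambda^2}{k^2v^2}\right).
\label{hyper}
\end{equation}
In this case eq.~(\ref{gilbert}) reads $\delta_\nu''+k^2v^2\delta_\nu=S$, the
equation of a fluid with sound speed $v/a$.

{\it Historical remark:} Gilbert's equation is usually solved numerically or by
approximations~\cite{bvs}. It was known to reduce to a differential equation
for a special model spectrum~\cite{bert}. Mixtures of fluids have solutions in
Meijer functions~\cite{hm}, so eq.~(\ref{hyper}) describes a case which was
already solvable. Upadhye and Wong~\cite{uw} recently gave the exact response of
neutrinos in the matter dominated universe, treating them as test particles.
Equations (\ref{recur}) and (\ref{schr}) include neutrino gravity to all orders
for any spectrum, and we have not found them in the literature.

\section{Fermi sea and the optimal bound \label{s-opt}}

Consider two neutrino populations in the same background, with
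$Q(\lambda)\le\tilde Q(\lambda)$ for all $\lambda$. In the $\Lambda$CDM model,
induction in eq.~(\ref{recur}) gives $d_n\le\tilde d_n$. So at all times
\begin{equation}
\delta\le\tilde\delta,\qquad\delta_m\le\tilde\delta_m .
\label{order}
\end{equation}
At the matter dominated stage the growth between any two moments is ordered:
\begin{equation}
\frac{\delta(a_2)}{\delta(a_1)}\le\frac{\tilde\delta(a_2)}{\tilde\delta(a_1)},
\qquad a_1<a_2 .
\label{order2}
\end{equation}
Indeed, $\tilde\delta/\delta$ is the mean of $\tilde Y/Y$ with the positive
weight $e^{-\lambda u}Y/\lambda^2$. Its derivative with respect to $s$ is the
covariance of $\lambda$ and $\tilde Y/Y$, which is non-negative by
eq.~(\ref{ratio}). The primordial amplitude cancels in eq.~(\ref{order2}).

There are three consequences, each valid at every $k$.

1. {\it The Fermi sea suppresses structure least.} The fraction in
eq.~(\ref{Q}) increases with $v$. So eq.~(\ref{pauli}) gives
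\begin{equation}
Q\le Q_F=\frac1{1+r}\left[1+3r\,\frac{y-\arctan y}{y^3}\right],\qquad
y=\frac{kv_F}{\lambda}.
\label{QF}
\end{equation}
No spectrum with given $M$, $m$, and $N$ allows more growth than the Fermi sea.

Now increase $M$ at fixed $m$, $N$, and $\rho_m$. The sea is filled to a larger
$v_F$, so $Q_F$ decreases by eq.~(\ref{Q}), and so does the corresponding
solution $\delta_F$. An observational limit $\delta\ge\delta_{\rm min}$ on the
normalized mode (\ref{series}) therefore implies
\begin{equation}
M\le M_*,\qquad\mbox{where}\qquad \delta_F(k,a;M_*)=\delta_{\rm min}.
\label{opt}
\end{equation}
If this equation has no root, the limit is either empty or cannot be satisfied.
The bound cannot be improved, since $N$ degenerate states of mass $m$ attain
it. By eq.~(\ref{order2}) the same holds for a limit on the growth between two
moments of the matter dominated stage.

The use of the Pauli principle to restrict light dark matter goes back to the
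phase space argument of ref.~\cite{tg}. Degenerate fermions were taken as the
most conservative case for structure formation in ref.~\cite{carena}, on
physical grounds. Sharp moment bounds on the mean free streaming distance were
obtained in ref.~\cite{xu}. Equations (\ref{order})--(\ref{QF}) prove
extremality for the density perturbation itself.

2. {\it A thermal relic can serve as the bound.} Let
$F_T\propto[\exp(v/v_T)+1]^{-1}$ have the same mass density and the same
$\av{v^2}$ as the Fermi sea. This means that
\begin{equation}
v_T=v_F\sqrt{\zeta(3)/[25\,\zeta(5)]}=0.215\,v_F .
\label{vT}
\end{equation}
The difference $F_T-F_F$ decreases for $v<v_F$, is positive for $v>v_F$, and
has zero integral. So it is negative exactly on an interval $(v_0,v_F)$.

The function $\lambda^2/(\lambda^2+k^2v^2)$ is convex in $v^2$. Subtract from it
the linear function of $v^2$ which agrees with it at $v_0$ and $v_F$. This does
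not change its integral against $F_T-F_F$, and the remainder has the same sign
as $F_T-F_F$. Hence $Q\le Q_F\le Q_T$. If this thermal relic gives too little
growth, so does every allowed spectrum with the same $M$, $m$, and $N$.

3. {\it Two fluids enclose the kinetic solution.} The same function is convex
in $v^2$ and concave in $v^{-2}$. By Jensen's inequality, $Q$ lies between its
values for the single speeds
\begin{equation}
v_+=\av{v^2}^{1/2},\qquad v_-=\av{v^{-2}}^{-1/2}.
\label{vpm}
\end{equation}
The fluid with sound speed $v_+/a$ gives a lower bound on the growth, and the
fluid with $v_-/a$ gives an upper bound. For thermal neutrinos
$v_+=3.60\,T_\nu/m_\nu$ and $v_-=1.61\,T_\nu/m_\nu$. At the matter dominated
stage both bounds are given by eqs.~(\ref{laplace}) and (\ref{hyper}).

\section{Conclusion \label{s-concl}}

In linear theory, the shape of the neutrino spectrum cannot remove the LSS bound
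on the neutrino mass density. The Pauli principle limits the number of slow
neutrinos, and so limits their clustering. The value of $N_{\rm eff}$ limits
their momenta, and so limits how long the mass can remain hidden from the
expansion rate. Together these give eq.~(\ref{main}). At $k\gg k_F$, with the
other parameters and the initial data fixed, the limit on $\sum m_in_i$ can be
weakened by at most a factor close to 1.2.

For a given background the growing mode is known exactly at all scales. The
Fermi sea is the extremal spectrum, and eq.~(\ref{opt}) is the best bound which
holds for all spectra.

We have not lowered the numerical limit for thermal neutrinos. A confidence
limit valid for all spectra would need a fit over the remaining cosmological
parameters. In its growth part, the inequalities proved here can replace the
scan over an unknown function.

\end{document}
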